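\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{\bf\Large Classification of rogue waves on librational and rotational travelling waves in the sine--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all solutions of the sine--Gordon equation which converge to a travelling periodic wave as $|x|+|t|\to\infty$. No ansatz and no rate of convergence are assumed. For a rotational wave, the only such solution is the wave itself. For a librational wave, they form explicit families with $2N$ real parameters, $N=0,1,2,\dots$, and the rogue waves of Pelinovsky and White are the case $N=1$. A rogue wave of order $N$ has an algebraic tail proportional to $N(N+1)$, and the sharp bound on its magnification is $2N+1$. Consequently, a travelling periodic wave carries a rogue wave if and only if it is modulationally unstable.
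\end{abstract}

\section{Introduction}

Fluxon condensates in the semi-classical limit develop two universal patterns. Trains of kinks appear where the motion changes from rotational to librational \cite{BM}. Isolated defects, localized in space and time, appear on librational waves near a gradient catastrophe \cite{LM}. The defects are exact solutions of the sine--Gordon equation
\begin{equation}\label{SG}
u_{tt}-u_{xx}+\sin u=0
\end{equation}
on the background of a solution $u=f(t)$ of the pendulum equation $f''+\sin f=0$.

Pelinovsky and White \cite{PW} modelled both patterns by Darboux transformations, following the treatment of the modified KdV equation in \cite{CP}. On librational waves they found a rogue wave with triple magnification, and on rotational waves they found kinks which persist along a line. Related solutions appear in \cite{LG,LS1}. Rogue waves of higher order on elliptic backgrounds were constructed in \cite{FLT,SF} for the NLS equation. Ling and Sun \cite{LS2} constructed them in a framework which includes (\ref{SG}), and showed that baseband modulational instability decides whether their formulas give a rogue wave or a propagating structure.

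These works study solutions produced by a chosen formula. They leave open whether other rogue waves exist, in particular on superluminal rotational waves, which are modulationally stable but spectrally unstable \cite{JMMP}. Our aim is {\em to determine every solution which is localized on a periodic wave}. We call a real solution $u\in C^2(\R^2)$ of (\ref{SG}) {\em localized on $f$} if
\begin{equation}\label{loc}
u(x,t)-f(t)\to0\qquad\text{as } r:=\sqrt{x^2+t^2}\to\infty,
\end{equation}
and a {\em rogue wave} if in addition $u\not\equiv f$. Below, $k\in(0,1)$ is the elliptic modulus of $f$, $k'=\sqrt{1-k^2}$, and $K(k)$, $E(k)$ are the complete elliptic integrals.

\begin{theorem}
{\rm (a)} If $f$ is rotational, the only solution localized on $f$ is $u\equiv f$.

{\rm (b)} If $f$ is librational, the solutions localized on $f$ are exactly the solutions $u_{N,a}$, $N\ge0$, $a\in\C^N$, defined in Section \ref{s-family}. They are pairwise distinct, $u_0=f$, and
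\begin{equation}\label{tail}
u_{N,a}=f(t)+\frac{2N(N+1)}{kk'}\,\frac{\varrho\,t\,f'(t)}{x^2+\varrho^2t^2}+O(r^{-2}),
\qquad \varrho:=\frac{E(k)-k'^2K(k)}{kk'K(k)}.
\end{equation}

{\rm (c)} Let $\Omega$ be the closed region bounded by the librational orbit $(f,f')$ in the phase plane. For $u=u_{N,a}$, both points $(u,u_t\pm u_x)$ lie in $(2N+1)\Omega$ for all $(x,t)$. In particular,
$$
|u|\le(2N+1)\max|f|,\qquad |u_t|+|u_x|\le(2N+1)\max|f'|.
$$
Every boundary point of $(2N+1)\Omega$ is attained for some $a$.
\end{theorem}

Thus the bare condition (\ref{loc}) forces a closed form and a quantized tail. No rogue wave decays faster than $1/r$, and those of order one have the smallest tail. Since the librational waves are the modulationally unstable ones \cite{JMMP}, the link between rogue waves and modulational instability proposed in \cite{Baronio,PW,LS2} holds for (\ref{SG}) among all solutions.

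Degenerate Darboux transformations of higher order are known from the works above. The main new statements are (a) and the completeness in (b). The gradient bound in (c) is a degenerate counterpart of Wright's bound for finite-gap solutions with distinct branch points \cite{Wright}. The constant $\varrho$ already occurs in \cite{LM}.

Condition (\ref{loc}) is too weak for scattering theory. Instead, we attach to $u$ a matrix of squared eigenfunctions and, in the librational case, prove that it is rational in the spectral parameter. Essential singularities at the branch points are excluded by a Beltrami equation in the $(x,t)$-plane. Radiation is excluded by a convexity argument in the spirit of sum rules \cite{KS}. It was suggested by the observation in \cite{KT} that radiation changes the phase of a periodic background.

Sections 2 and 3 describe the periodic waves and their Lax equations. Section 4 constructs the Lax matrix of a localized solution. Rotational waves are treated in Section 5. The rogue waves on librational waves are constructed in Section 6, shown to be the only ones in Section 7, and bounded in Section 8. Section 9 gives a summary.

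\section{Travelling periodic waves}

A Lorentz transformation turns a superluminal travelling wave into a function of $t$. A subluminal wave becomes a function of $x$, and the symmetry $u(x,t)\mapsto u(t,x)+\pi$ reduces it to the first case. These maps preserve localization, so the Theorem covers all speeds $c\ne\pm1$.

Let $\mathcal{E}=\frac12(f')^2+1-\cos f$. Up to a translation in $t$, librational waves have $\mathcal{E}=2k^2$ and
$$
\cos f=1-2k^2\sn^2t,\qquad \sin f=2k\sn t\dn t,\qquad f'=2k\cn t,
$$
whereas rotational waves have $\mathcal{E}=2k^{-2}$ and $\cos f=1-2\sn^2(t/k)$. The pair $(e^{if},f')$ has period $L=4K(k)$ in the first case and $L=2kK(k)$ in the second.

\section{Lax equations and Bloch solutions}

We write $z=(x,t)$, $\partial_\xi=\partial_x+\partial_t$, $\partial_\eta=\partial_x-\partial_t$, and
$$
J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad S(u)=e^{uJ}\sigma_3 .
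$$
Equation (\ref{SG}) reads $u_{\xi\eta}=\sin u$. It is the compatibility condition \cite{AKNS} for
\begin{equation}\label{lax}
\chi_\xi=\tfrac12(\lambda\sigma_3+u_\xi J)\chi,\qquad \chi_\eta=\tfrac1{2\lambda}S(u)\chi .
\end{equation}
Equivalently, $d\chi=A\chi$ with $A=X\,dx+T\,dt$ and
$$
X=X[u]=\tfrac14\big(\lambda\sigma_3+u_\xi J+\lambda^{-1}S(u)\big),\qquad
T=\tfrac14\big(\lambda\sigma_3+u_\xi J-\lambda^{-1}S(u)\big).
$$
We have the symmetries
\begin{equation}\label{sym}
A(\bar\lambda)=\overline{A(\lambda)},\qquad A(-\lambda)=JA(\lambda)J^{-1}.
\end{equation}
Let $\Phi(z;\lambda)$ be the fundamental matrix equal to $I$ at a base point $z_0$.

A {\em Lax matrix} is a traceless solution of $dM=[A,M]$. Then $M(z)=\Phi M(z_0)\Phi^{-1}$ and $M^2=p^2I$ with $p$ independent of $z$. Where $M_{12}\ne0$, set
$$
B=M_{12},\qquad y=-M_{11}/B,\qquad \alpha=A_{12}.
$$
The slopes $y\pm p/B$ of the eigenvectors of $M$ solve the Riccati equation $dm=A_{21}-2A_{11}m-\alpha m^2$. Its odd and even parts in $p$ are
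\begin{equation}\label{ric}
d\log B=2A_{11}+2\alpha y,\qquad dy=A_{21}-2A_{11}y-\alpha\,(y^2+p^2B^{-2}).
\end{equation}
Hence the solutions of $d\chi=A\chi$ with these slopes are locally
\begin{equation}\label{psi}
B^{1/2}e^{\pm p\theta}\,(1,\;y\pm p/B)^T,\qquad d\theta=\alpha/B .
\end{equation}
These identities hold in any gauge in which $A$ is traceless.

For $u=f$, the matrix $X_0:=X[f]$ is independent of $x$ and is therefore a Lax matrix. From now on, $\pm p$ are its eigenvalues:
$$
4p^2=\nu^2-\mathcal{E}/2,\qquad \nu:=(\lambda+\lambda^{-1})/2 .
$$
The monodromy matrix in $t$ commutes with $X_0$. For $p\neq0$, we thus have Bloch solutions $e^{\pm(px+qt)}F_\pm(t)$, locally holomorphic in $\lambda$, with $L$-periodic $F_\pm$.

By (\ref{lax}), $v=\chi_1^2+\chi_2^2$ satisfies $v_\xi=\lambda(\chi_1^2-\chi_2^2)$ and $v_{\xi\eta}=v\cos u$. Therefore $e^{\pm2qL}$ are the Floquet multipliers of
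$$
-w''-w\cos f=-4p^2w .
$$
This is Lam\'e's equation, and the operator $-\partial^2+2k^2\sn^2$ has spectrum $[k^2,1]\cup[1+k^2,\infty)$ \cite{MW}. So in $\C_+:=\{\re\lambda>0\}$ we have $\re q=0$ exactly on the set $\Gamma$ where $\nu$ lies between $1$ and $\sqrt{\mathcal{E}/2}$.
\begin{itemize}
\item For rotational waves, $\Gamma=[\lambda_1^{-1},\lambda_1]$ with $\lambda_1=(1+k')/k$. We put $\cG=\C_+\setminus\Gamma$.
\item For librational waves, $\Gamma$ is the arc of the unit circle from $\bar\lambda_1$ to $\lambda_1=k+ik'$, and $p$ is real on $\Gamma$. We put $\cG=\C_+\setminus\{\lambda_1,\bar\lambda_1\}$.
\end{itemize}
In both cases $(\re p,\re q)\ne(0,0)$ on $\cG$, and $p^2$ has simple zeros at the ends of $\Gamma$. On $\C_+\setminus\Gamma$, the condition $\re q>0$ selects single-valued branches of $p$ and $e^{qL}$. The standard estimate $\cosh(2qL)=\cosh(\nu L)+O(|\nu|^{-1}e^{L\re\nu})$ for Hill's discriminant gives
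\begin{equation}\label{qbound}
2\re q\ge\re\nu-C\qquad\text{on }\C_+\setminus\Gamma .
\end{equation}

For librational waves we also need solutions near $\lambda_1$, where we use the coordinate $s=p^2$. For $M=X_0$, the entry $B=\frac14(\lambda^{-1}\sin f-f')$ has no zeros when $\lambda\notin\R$. By (\ref{psi}), $F_0e^{\theta_0\Lambda}$ is a fundamental matrix and $X_0F_0=F_0\Lambda$, where
\begin{equation}\label{frame}
F_0=\begin{bmatrix}B^{1/2}&0\\B^{1/2}y&B^{-1/2}\end{bmatrix},\quad
\Lambda=\begin{bmatrix}0&1\\s&0\end{bmatrix},\quad
\theta_0=x+\int_0^t\frac{\lambda f'+\sin f}{\lambda f'-\sin f}\,dt .
\end{equation}
Let $b(s)$ be the mean of the integrand. At $\lambda_1$, the integrand equals $(\cn2t-ik'\sn2t)/(1-k\sn2t)$. Its mean is $-ikk'$ times the mean of $\sn^2/\dn^2$, so $b(0)=-i\varrho$ with $\varrho>0$. Hence
$$
\zeta:=x+b(0)t=x-i\varrho t
$$
is a complex coordinate on the $(x,t)$-plane.

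\section{Lax matrix of a localized solution}

Let $u$ be localized on $f$ and $v=u-f$. Since (\ref{loc}) does not control $u_\xi$, we change the gauge. Let $g(\xi,\eta)=\int_0^1v(\xi,\eta+\tau)\,d\tau$. Then $g$ and $g_\eta$ tend to zero as $r\to\infty$, and so does $g_\xi-v_\xi$, because $v_{\xi\eta}=\sin u-\sin f\to0$. The substitution $\chi=e^{gJ/2}\tilde\chi$ replaces the matrices in (\ref{lax}) by
$$
\tfrac12\big(\lambda S(-g)+(u_\xi-g_\xi)J\big),\qquad \tfrac1{2\lambda}S(u-g)-\tfrac12g_\eta J .
$$
For a periodic matrix $F(t)$ with constant nonzero determinant, working {\em in the frame $F$} means substituting $\chi=e^{gJ/2}F\tilde\chi$. In any such frame, $A$ is bounded and traceless. It differs from its value for the background by $o(1)$ as $r\to\infty$, locally uniformly in $\lambda\neq0$.

\begin{lemma}\label{l-ric}
Consider $\chi'=(d(\tau)\sigma_3+V(\tau))\chi$ for $\tau\le0$, where $\re d\ge\delta>0$, ${\rm tr}\,V=0$, and $\|V\|\le\epsilon\delta$ with $\epsilon\le\frac18$. Exactly one slope $m=\chi_2/\chi_1$ satisfies $|m|\le1$ for all $\tau\le0$, and in fact $|m|\le2\epsilon$. The solutions with this slope are precisely those which decay as $\tau\to-\infty$.
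\end{lemma}

\begin{proof}
A bounded slope is a solution of
$$
m(\tau)=\int_{-\infty}^\tau e^{-2\int_{\tau'}^\tau d}\,(V_{21}-2V_{11}m-V_{12}m^2)\,d\tau' .
$$
The right side is a contraction of the unit ball of $L^\infty$ into the ball of radius $2\epsilon$. The corresponding solutions decay exponentially. Constancy of the Wronskian excludes a second decaying solution.
\end{proof}

\begin{lemma}\label{l-M}
For $\lambda\in\cG$ there is a unique Lax matrix $M$ of $u$ with $M-X_0\to0$ as $r\to\infty$. It is holomorphic in $\lambda$, and $M(\bar\lambda)=\overline{M(\lambda)}$. Its eigenvectors for $\pm p$ are solutions of (\ref{lax}) satisfying
\begin{equation}\label{cpm}
\psi_\pm=c_\pm(z)\,e^{\pm(px+qt)}\big(F_\pm+o(1)\big),\qquad d\log c_\pm=o(1),\qquad c_+c_-\to1 .
\end{equation}
The limits are locally uniform in $\lambda$.
\end{lemma}

\begin{proof}
In the frame $(F_+,F_-)$ we have $A=\sigma_3(p\,dx+q\,dt)+o(1)$. Choose independent vectors $e_1,e_2\in\R^2$ on which $\re(px+qt)$ is positive. Given $\epsilon$, Lemma \ref{l-ric} applies to every ray $z+\R_-e_j$ which misses a large disc $U$.

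Since $A$ is bounded, a solution which decays along one ray decays along all parallel rays. For each $j$ we obtain a solution, unique up to a factor, whose slope is at most $2\epsilon$ outside the half-strip $U+\R_+e_j$. The two solutions are proportional, by the uniqueness in Lemma \ref{l-ric} on a ray which misses both half-strips. The half-strips have bounded intersection, so the slope of this solution $\psi_+$ tends to zero at infinity. It is holomorphic in $\lambda$ by the contraction argument.

The opposite rays give $\psi_-$, which is independent of $\psi_+$ because their limiting directions differ. Define $c_\pm e^{\pm(px+qt)}$ as the dominant components of $\psi_\pm$ in the frame, and normalize the Wronskian. This gives (\ref{cpm}) and defines $M$. For any other Lax matrix with the same limit, the eigenvectors have the same limiting slopes, so they are $\psi_\pm$. Uniqueness glues the local definitions and gives the symmetry.
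\end{proof}

\section{Localized solutions on the background of rotational waves}

We prove (a) by comparing two B\"acklund transforms of $u$ at the band edge $\lambda_1$.

At $\lambda_1$, the monodromy matrix of the background over $2L$ is a nontrivial unipotent matrix. Indeed, its trace is Hill's discriminant, which crosses the value $2$ transversally at the bottom of the spectrum. Hence there is a real $2L$-periodic frame $F$ in which the background has $T=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ at $\lambda_1$. The first column of $F$ spans $\ker X_0(t;\lambda_1)$. Let $\phi_0(t)$ be its polar angle.

For real $\lambda$ near $\lambda_1$, the polar angle $\vartheta$ of a real solution in the frame $F$ satisfies
$$
\vartheta_t=-\sin^2\vartheta+O(\lambda-\lambda_1)+o(1).
$$
Fix $x_0$ so that the error terms are less than $\frac12$ in modulus for $|x|\ge x_0$ and $\lambda$ near $\lambda_1$. On such a line $x={\rm const}$, the levels $\vartheta=\pm\frac\pi4$ can be crossed only downwards.

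Take $\lambda>\lambda_1$ close to $\lambda_1$. Then $\psi_+$ can be chosen real, and the eigenlines of $X_0(t;\lambda)$ are uniformly close to $\ker X_0(t;\lambda_1)$. The exterior of a disc is connected, so we can normalize the angle of $\psi_+$ to satisfy $|\vartheta|<\frac\pi4$ for all large $r$. The crossing rule then gives $|\vartheta|\le\frac\pi4$ on each whole line with $|x|\geq x_0$.

Fix such a line and let $\lambda\downarrow\lambda_1$ along a subsequence. We obtain a solution of $\chi_t=T\chi$ at $\lambda_1$ with $|\vartheta|\le\frac\pi4$. Limits of translates of $\vartheta$ as $t\to\pm\infty$ solve $\vartheta'=-\sin^2\vartheta$ on $\R$ with the same bound, so they vanish. Thus the polar angle $\phi$ of $\chi$ in the original gauge satisfies $\phi-\phi_0\to0$ at both ends of the line.

From now on $\lambda=\lambda_1$. We have $4\phi_t=u_\xi-\lambda\sin2\phi-\lambda^{-1}\sin(u-2\phi)$. Hence $w=4\phi-u$ solves
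$$
w_t=u_x+H(w,u),\qquad H(w,u):=\lambda^{-1}\sin\frac{w-u}2-\lambda\sin\frac{w+u}2,
$$
and $w-w_0\to0$ as $t\to\pm\infty$, where $w_0=4\phi_0-f$. Applying this to the localized solution $u(-x,t)$, we obtain $\tilde w$ on the same line with
$$
\tilde w_t=-u_x+H(\tilde w,u),\qquad \tilde w-w_0\to0 .
$$

Note the identity
$$
H^2+4H_u^2=\lambda^2+\lambda^{-2}+2\cos w=:G(w)^2,\qquad G>0 .
$$
The angular velocity generated by $X_0$ is $\frac14[f'-\lambda\sin2\phi+\lambda^{-1}\sin(f-2\phi)]$. Since $X_0$ is nilpotent, it has a double zero at $\phi_0$, which means that $H_u(w_0,f)=0$. Therefore $w_0'=\pm G(w_0)$ with a fixed sign.

The average $W=(w+\tilde w)/2$ satisfies
$$
W_t=\cos\frac{w-\tilde w}{4}\;H(W,u),\qquad\text{so that}\quad |W_t|\le G(W).
$$
The function $t\mp\int_0^Wdw/G(w)$ is then nondecreasing. Its limits at $t=\pm\infty$ are equal, because $W-w_0\to0$. Hence it is constant, $|\cos\frac{w-\tilde w}4|\equiv1$, and $w\equiv\tilde w$. Subtracting the two equations gives $u_x=0$.

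So $u=f$ for $|x|\ge x_0$. Uniqueness for (\ref{SG}) with Cauchy data on the line $x=x_0$ gives $u\equiv f$. This proves (a).

\section{Rogue waves on the background of librational waves}\label{s-family}

From here on $f$ is librational. The polynomial $R(\lambda)=16\lambda^2p^2=\lambda^4+(2-4k^2)\lambda^2+1$ has the roots $\pm\lambda_1,\pm\bar\lambda_1$.

\subsection{Darboux matrices}

We use the standard dressing construction (see \cite{TU}) in the following form. Let $\cP$ be the ring of $2\times2$ matrix polynomials with the symmetries (\ref{sym}). Their even coefficients have the form $d_1I+d_2J$, and their odd coefficients have the form $(d_1I+d_2J)\sigma_3$, with $d_1,d_2\in\R$. Every nonzero coefficient is invertible. Let $\cO$ be the ring of holomorphic germs at $\lambda_1$, and regard the elements of $\cO^2$ as rows.

\begin{lemma}\label{l-D}
Let $\cL\subset\cO^2$ be a submodule of codimension $N$. There is a unique monic $D\in\cP$ of degree $2N$ with rows in $\cL$. Its rows generate $\cL$, $\det D=R^N$, and
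\begin{equation}\label{Dform}
D=\lambda^{2N}I+\lambda^{2N-1}(d_1I+d_2J)\sigma_3+\dots+e^{\gamma J}.
\end{equation}
Let $u$ solve (\ref{SG}) and let $\cL(z)=\cL(z_0)\Phi(z)^{-1}$. Then $\hat u=u+2\gamma$ solves (\ref{SG}), $\hat u_\xi=u_\xi+2d_2$, and $D$ maps solutions of (\ref{lax}) for $u$ to those for $\hat u$.
\end{lemma}

\begin{proof}
The conditions form a real linear system of size $4N\times4N$. If the rows of an element of $\cP$ lie in $\cL$, its determinant vanishes to order at least $N$ at $\lambda_1$, with equality exactly when the rows generate $\cL$. The determinant is real and even, so it is divisible by $R^N$. A nonzero element of degree less than $2N$ has a nonzero determinant of degree less than $4N$. Hence the homogeneous system has only the zero solution, and the first claims follow.

The rows of $D(z)\Phi(z)$ generate $\cL(z_0)$, so $D(z)\Phi(z)D(z_0)^{-1}$ is holomorphic and invertible at the roots of $R$. Hence $\hat A=(dD+DA)D^{-1}$ has poles only at $0$ and $\infty$. It is traceless and satisfies (\ref{sym}). Expansion at these two points shows that its $\xi$- and $\eta$-components are $\frac12(\lambda\sigma_3+(u_\xi+2d_2)J)$ and $\frac1{2\lambda}S(u+2\gamma)$. Their compatibility gives the remaining claims.
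\end{proof}

Take the seed $f_\circ=(-1)^Nf$, let $X_\circ=X[f_\circ]$, and form (\ref{frame}) with $f_\circ$ in place of $f$. For $a\in\C^N$, set
\begin{equation}\label{chi}
\theta=\theta_0+\sum_{j=0}^{N-1}a_js^j,\qquad
\chi=F_0e^{\theta\Lambda}\begin{bmatrix}0\\1\end{bmatrix}
=F_0\begin{bmatrix}p^{-1}\sinh p\theta\\ \cosh p\theta\end{bmatrix}.
\end{equation}
Let $D$ be the polynomial (\ref{Dform}) determined by the linear equations
\begin{equation}\label{def}
D\chi=O(s^N),\qquad\text{and put}\quad u_{N,a}:=f_\circ+2\gamma .
\end{equation}
By Lemma \ref{l-D} with $\cL=\{\ell:\ell\chi=O(s^N)\}$, this is a smooth real solution on $\R^2$. It is defined modulo $2\pi$, and we take the branch which satisfies (\ref{tail}).

Every holomorphic family of solutions $\chi$ with $X_\circ\chi\ne0$ at $\lambda_1$ has the form (\ref{chi}), up to an invertible scalar factor and terms $O(s^N)$, for exactly one $a$. This is because $\theta\mapsto p^{-1}\tanh p\theta=\theta+O(s)$ is a bijection of $\cO/s^N\cO$. For $N=1$, (\ref{def}) is the two-fold transformation of \cite{PW} with a complex constant of integration.

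\subsection{Behaviour at infinity}

We now prove (\ref{tail}) for $N\ge1$. Identify a row $\ell\in\cO^2$ with the germ $G(p)=\ell F_0(1,p)^T=\sum G_jp^j$. Right multiplication by $X_\circ$ becomes multiplication by $p$. Also, $\ell\in\cL$ if and only if the odd part of $G(p)e^{p\theta}$ is $O(p^{2N+1})$. These are $N$ conditions on $G_0,\dots,G_{2N-1}$.

The Taylor coefficients of $\theta$ are $O(r)$, and $\theta|_{s=0}=\zeta+O(1)$. In the variable $v=p\,\theta|_{s=0}$, the Taylor coefficients of $e^{p\theta}$ therefore differ from those of $e^v$ by $O(r^{-2})$. With $e^v$ in place of $e^{p\theta}$, a basis of solutions is given by the reverse Bessel polynomials
$$
e^{-v}v^{2n+1}\Big(\frac1v\frac{d}{dv}\Big)^n\frac{e^v}{v}=v^n-\frac{n(n+1)}2v^{n-1}+\dots,\qquad N\le n<2N .
$$
Indeed, after multiplication by $e^v$ the odd part is $v^{2n+1}(v^{-1}\partial_v)^n(v^{-1}\sinh v)=O(v^{2n+1})$. For large $r$, the conditions can thus be solved for the first $N$ coefficients. Returning to the variable $p$, they read
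\begin{equation}\label{cond}
G_j=O(r^{-2})\ \ (j<N-1),\qquad G_{N-1}+\varepsilon G_N=O(r^{-2}),\qquad \varepsilon:=\frac{N(N+1)}{2\zeta},
\end{equation}
where $O(r^{-2})$ stands for linear forms with coefficients of this size.

The limiting conditions are $G=O(p^N)$. Their Darboux matrix is
$$
D^\infty=\sigma_3^N(4\lambda X_\circ)^N .
$$
It satisfies $D^\infty X_\circ=X_0D^\infty$. Its value at $\lambda=0$ is $I$ for even $N$ and $e^{-f_\circ J}$ for odd $N$, so it transforms $f_\circ$ into $f$. By Lemma \ref{l-D} and periodicity, the linear system for $D$ has a uniformly bounded inverse for large $r$.

Let $Q(\lambda)$ be the polar part of $-\varepsilon X_0/s$ at $\lambda_1$ plus its three images under (\ref{sym}). If a row of $D^\infty$ corresponds to $G=O(p^N)$, the same row of $(I+Q)D^\infty$ corresponds to $G-\varepsilon G/p+O(\varepsilon p^N)$. So $(I+Q)D^\infty$ is a monic element of $\cP$ which solves (\ref{cond}) up to $O(r^{-2})$. It follows that
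\begin{equation}\label{Dasym}
D=(I+Q)D^\infty+O(r^{-2}).
\end{equation}
Since $\lambda\,ds/d\lambda=\frac i2kk'$ at $\lambda_1$ and $X_0+JX_0J^{-1}=\frac12f'J$, we find $Q(0)=\frac{2f'}{kk'}(\im\varepsilon)J$. Thus $u_{N,a}=f+\frac{4f'}{kk'}\im\varepsilon+O(r^{-2})$, which is (\ref{tail}).

\section{Completeness on the background of librational waves}

Let $u$ be any solution localized on $f$, and let $M$ be its Lax matrix from Lemma \ref{l-M}. We show that $M$ has at most poles at $\lambda_1,\bar\lambda_1$ and that it continues across $i\R\cup\{\infty\}$. We then remove the poles by a Darboux transformation.

\subsection{Branch points}

We need the following estimates, whose proof is the usual Neumann series argument \cite{AIM}.

\begin{lemma}\label{l-B}
There is $\kappa>0$ with the following property. Let $W$ be a $C^1$ function on $\{r\ge r_0\}$ with values in a Hilbert space. Assume that $W_{\bar\zeta}=\mu W_\zeta+h$, where $\mu$ is a continuous field of linear operators with $\|\mu\|\le\kappa$. Then for $l\in\{\frac87,8\}$ and every smooth $\varphi$ with compact support in $\{r>r_0\}$,
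\begin{equation}\label{cacc}
\|\nabla(\varphi W)\|_{L^l}\le C\|\varphi h\|_{L^l}+C\|W\nabla\varphi\|_{L^l}.
\end{equation}
If $W=O(r^{1/2})$ and $h=O(r^{-2})$, then $W=W_\infty+O(r^{-3/4})$ for a constant $W_\infty$, and $\iint r^{12}\|\nabla W\|^8\,dx\,dt<\infty$.
\end{lemma}

\begin{proof}
The Beurling transform $\mathcal{S}$ maps $U_{\bar\zeta}$ to $U_\zeta$ for compactly supported $U$. It is bounded on $L^l$ for $1<l<\infty$, also for Hilbert-valued functions by the Marcinkiewicz--Zygmund theorem. Choose $\kappa$ with $\kappa\|\mathcal{S}\|\le\frac12$ for both exponents. Then (\ref{cacc}) follows from
\begin{equation}\label{neumann}
(I-\mu\mathcal{S})(\varphi W)_{\bar\zeta}=\varphi h+(\varphi_{\bar\zeta}-\varphi_\zeta\mu)W .
\end{equation}

In the variable $\zeta'=1/\zeta$, the equation keeps its form, with bounded $h$ and $W=O(|\zeta'|^{-1/2})$. By (\ref{cacc}), the integral of $\|\nabla W\|^{8/7}+\|W/\zeta'\|^{8/7}$ over $\delta<|\zeta'|<2\delta$ is $O(\delta^{2/7})$. So $W$ has a weak gradient in $L^{8/7}$ across $\zeta'=0$. Now take $\varphi=1$ near this point in (\ref{neumann}). The right side is bounded, and the Neumann series converges in both spaces, so $\nabla W\in L^8$ near $\zeta'=0$. By Morrey's inequality, $W$ is H\"older continuous with exponent $\frac34$. These are the two claims, written in the variable $\zeta'$.
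\end{proof}

\begin{lemma}\label{l-pole}
The matrix $M$ has at most a pole at $\lambda_1$.
\end{lemma}

\begin{proof}
We work in the periodic frame $F_0e^{(\theta_0-x-bt)\Lambda}$ of the wave $f$. There
$$
A=\Lambda(dx+b\,dt)+o(1),\qquad M=\Lambda+o(1),
$$
uniformly for small $s$ in the first formula and locally uniformly for small $s\ne0$ in the second.

Let $\cH$ be the Sobolev algebra $H^1$ on the circle $|s|=s_0$, normed in the variable $s/s_0$. Let $\pi_+$ and $\pi_-$ be the projections onto nonnegative and negative powers of $s$, with ranges $\cH_\pm$. Note that $\pi_-(UV)=\pi_-(U\pi_-V)$ for $U\in\cH_+$.

Write $\alpha=\alpha_1d\zeta+\alpha_2d\bar\zeta$. By taking $s_0$ small and then $r\ge r_0$ large, we make $\alpha_1-1$, $\alpha_2$ and $B-1$ as small in $\cH$ as we wish. Hence the operator $\mu U=\pi_-(\alpha_2U/\alpha_1)$ has norm at most $\kappa$. Since $\alpha_1^{\pm1},\alpha_2\in\cH_+$,
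\begin{equation}\label{key}
dW=\pi_-(\alpha U)\ \text{ for some $\cH$-valued }U\qquad\Longrightarrow\qquad W_{\bar\zeta}=\mu W_\zeta .
\end{equation}

{\em Step 1: two solutions of the Beltrami equation.} By (\ref{psi}), $e^{2p\theta}$ is a constant multiple of the ratio of the first components of $\psi_\pm$, which is single-valued in $z$. So the period $\Pi(s)$ of $\alpha/B$ around a large circle satisfies $p\Pi\in\pi i\mathbb{Z}$. When $s$ goes around $|s|=s_0$, $p$ changes sign and $\Pi$ does not. Hence $\Pi=0$, and $\theta$ is a single-valued $\cH$-valued function on $r\ge r_0$. Put
$$
\beta=\pi_-\log B,\quad B_+=e^{\pi_+\log B},\quad \alpha'=\alpha/B_+,\quad Z=\pi_-\theta,\quad \Theta=\pi_+\theta .
$$
From (\ref{ric}) and $d\theta=\alpha'e^{-\beta}$ we get
$$
d\beta=2\pi_-(\alpha y),\qquad dZ=\pi_-\big(\alpha'(e^{-\beta}-1)\big),\qquad d\Theta=\alpha'+O(\|\beta\|).
$$
So (\ref{key}) applies to $\beta$ and $Z$. Moreover, $\|\nabla Z\|$ is comparable to $\|\beta\|$, and $\|\nabla\beta\|$ is comparable to $\|\pi_-y\|$.

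{\em Step 2: decay.} Since $\beta\to0$, Lemma \ref{l-B} gives $\beta=O(r^{-3/4})$. Then $Z=O(r^{1/4})$, and Lemma \ref{l-B} applied to $Z$ gives
\begin{equation}\label{Zlim}
Z\to Z_\infty,\qquad \iint r^{12}\|\beta\|^8\,dx\,dt<\infty .
\end{equation}
Estimate (\ref{cacc}) and Morrey's inequality on discs of radius $r/2$ now yield $\beta=O(r^{3/4}r^{-1}r^{-3/2})=O(r^{-7/4})$.

Since $\Theta=x+bt+o(r)$, the element $\Theta/\zeta$ is close to $1$ in $\cH_+$ for large $r$. The function $W=\pi_-(\Theta^2\beta)$ is $O(r^{1/4})$ and satisfies
$$
dW=2\pi_-\big(\alpha(\Theta^2y+\Theta\beta/B_+)\big)+O(r\|\beta\|^2).
$$
The last term is $O(r^{-5/2})$, so $W$ is bounded by (\ref{key}) and Lemma \ref{l-B}. Therefore $\beta=\pi_-(\Theta^{-2}W)=O(r^{-2})$.

By (\ref{cacc}), the integral of $\|\pi_-y\|^8$ over the unit disc centred at $z$ is $O(r^{-22})$. By (\ref{ric}), $y$ is bounded and uniformly Lipschitz, so this integral is at least $c\|\pi_-y(z)\|^{10}$. Thus $\pi_-y=O(r^{-2})$ as well.

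{\em Step 3: normal form.} Change the gauge by
$$
\chi\mapsto B_+^{-1/2}\begin{bmatrix}1&0\\-\pi_+(B_+y)&B_+\end{bmatrix}\chi .
$$
This matrix is holomorphic in $|s|<s_0$ and tends to $I$ as $r\to\infty$. The new form $A'$ has entries in $\cH_+$. The quantities $\alpha$, $B$, $y$ become $\alpha'$, $e^\beta$, and $\pi_-(B_+y)=O(r^{-2})$. Applying $\pi_+$ to (\ref{ric}) annihilates both left sides and gives
$$
A'=\alpha'\Lambda+O(r^{-2})\qquad\text{uniformly for }|s|\le s_0 .
$$

{\em Step 4: polynomial growth.} Let $p\ne0$ be small, and consider the line $\zeta=(iC_0/|p|+\tau)\bar p/|p|$, $\tau\in\R$. On this line, in the basis $(1,\pm p)^T$,
$$
A'=p\alpha'\sigma_3+O(|p|/C_0^2)\,d\tau,\qquad \re(p\alpha')\ge\tfrac12|p|\,d\tau .
$$
For a large fixed $C_0$, Lemma \ref{l-ric} applies to both halves of the line. By (\ref{cpm}), the decaying solutions are $\psi_\pm$. At $\tau=0$ they are therefore proportional to $(1,\pm p)^T+m_\pm(1,\mp p)^T$ with $|m_\pm|\le\frac14$. So $M=O(1)$ at this point.

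Follow the radial segment from this point to $r=r_0$. On it $|s|r^2\le C$, so the system for $(\chi_1,r\chi_2)$ has coefficients $O(1/r)$. Its transfer matrix and the inverse are then $O(|p|^{-C})$. Thus $M(z_0;s)=O(|s|^{-C})$, which proves the lemma.
\end{proof}

\subsection{Imaginary axis}

We return to the original gauge. On $\C_+\setminus\Gamma$, let $P=\frac12(I+M(z_0;\lambda)/p)$ be the projector onto $\psi_+$ along $\psi_-$, where $z_0$ is arbitrary. Its operator norm is at least one.

\begin{lemma}\label{l-axis}
We have $\|P\|\to1$ as $\lambda$ approaches $i\R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
{\em Step 1: a holomorphic approximation.} Let $z_\pm=z_0\pm(0,nL)$ and
$$
\cK_n(\lambda)=e^{-2nLq}\,\Phi(z_-)^{-1}\Phi(z_+).
$$
The Hermitian part of $T$ has norm at most $\frac12\re\nu$. Hence $\|\cK_n\|\le e^{nL(\re\nu-2\re q)}$. By (\ref{qbound}), for each $n$ the subharmonic function $\log^+\|\cK_n\|$ is bounded on $\C_+\setminus\Gamma$. It tends to zero at every point of $i\R\setminus\{0\}$.

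Integrating along a half-circle centred at $z_0$, define
$$
h_n(\lambda)=\frac1{2p}\int_{z_-}^{z_+}d\log\frac{c_+}{c_-}.
$$
This is independent of the sign of $p$ and of the normalizations. So $h_n$ is holomorphic near any compact subset of $\cG$ for large $n$, including the interior points of $\Gamma$.

By (\ref{cpm}), the matrix $\Psi=(\psi_+,\psi_-)$ satisfies
$$
\Psi(z_\pm)=\big((F_+,F_-)(t_0)+o(1)\big)\,{\rm diag}(\delta_\pm,\delta_\pm^{-1})
$$
as $n\to\infty$. Off $\Gamma$, we have $\delta_+\to\infty$, $\delta_-\to0$, and $\delta_+/\delta_-=e^{2nLq+ph_n}(1+o(1))$. Since $\Phi(z)=\Psi(z)\Psi(z_0)^{-1}$, it follows that $\cK_n=e^{ph_n}(P+o(1))$. With $v_n=\re(ph_n)$, we obtain
\begin{equation}\label{Kn}
\log\|\cK_n\|=v_n+\log\|P\|+o(1)\qquad\text{locally uniformly on }\C_+\setminus\Gamma .
\end{equation}

{\em Step 2: circular means of $v_n$.} Map $\C_+\setminus\Gamma$ conformally onto an annulus $1<|\omega|<e^{\tau_0}$, with $\Gamma$ corresponding to $|\omega|=1$. Let $\langle\cdot\rangle_\tau$ denote the mean over $|\omega|=e^\tau$. Fix $\tau_1<\tau_0$ so that the curve $|\omega|=e^{\tau_1}$ encloses the disc $|s|\le s_0$ about $\lambda_1$ and its complex conjugate.

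On the circle $|s|=s_0$, comparison of (\ref{psi}) with (\ref{cpm}) gives
$$
h_n=\big[\Theta+Z-x-bt\big]_{z_-}^{z_+}+o(1).
$$
By (\ref{Zlim}), the contribution of $Z$ is $o(1)$. The other terms in the bracket are holomorphic in the disc. The same holds at $\bar\lambda_1$ by symmetry. Hence, for any $\tau_3\in(\tau_1,\tau_0)$, Cauchy's formula gives $h_n=H_n+o(1)$ on each circle with $\tau_1\le\tau<\tau_3$. Here $H_n$ is holomorphic in the whole interior of the curve $|\omega|=e^{\tau_3}$, including $\Gamma$.

The involution $\lambda\mapsto1/\bar\lambda$ fixes $\Gamma$ pointwise and exchanges its sides. After a rotation of the annulus, it becomes $\omega\mapsto\bar\omega$. Since $p$ has opposite values on the two sides, $pH_n$ is odd under $\omega\mapsto1/\omega$ on $|\omega|=1$. Thus
$$
pH_n=\sum_{j\ge1}C_{n,j}(\omega^j-\omega^{-j}),\qquad |\log|\omega||<\tau_3 .
$$
So $\re(pH_n)$ has zero circular means. The mean of its modulus is convex and even in $\tau$, hence nondecreasing for $\tau\ge0$. Consequently, for $\tau_1\le\tau\le\tau'<\tau_0$,
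\begin{equation}\label{means}
\langle v_n\rangle_\tau=o(1),\qquad \langle v_n^+\rangle_\tau\le\langle v_n^+\rangle_{\tau'}+o(1).
\end{equation}

{\em Step 3: convexity.} The function $I_n(\tau)=\langle\log^+\|\cK_n\|\rangle_\tau$ is convex, and it tends to zero as $\tau\to\tau_0$ by dominated convergence. Hence
$$
I_n(\tau)\le\frac{\tau_0-\tau}{\tau_0-\tau_1}\,I_n(\tau_1),\qquad\tau\ge\tau_1 .
$$
Fix $\tau_2\in(\tau_1,\tau_0)$. By (\ref{Kn}) and (\ref{means}), $I_n(\tau_1)\le I_n(\tau_2)+C$. Together these inequalities bound $I_n(\tau_1)$, so $I_n(\tau)\le C(\tau_0-\tau)$ uniformly in $n$.

Since $\|P\|\ge1$, (\ref{Kn}) and (\ref{means}) now give $\limsup_n\langle v_n^+\rangle_\tau\le C(\tau_0-\tau')$ for every $\tau'\in(\tau,\tau_0)$. Hence $\langle|v_n|\rangle_\tau\to0$ for all $\tau\ge\tau_1$. As $v_n$ is harmonic, $v_n\to0$ locally uniformly for $\tau>\tau_1$.

Thus $\log^+\|\cK_n\|$ is bounded on $|\omega|=e^{\tau_2}$ uniformly in $n$. The maximum principle for bounded subharmonic functions gives $\log\|\cK_n\|\le C(\tau_0-\log|\omega|)$ outside this circle. By (\ref{Kn}), $\log\|P\|$ obeys the same bound.
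\end{proof}

\subsection{Removal of the poles}

A projector of rank one in $\C^2$ satisfies $\|P-P^*\|^2=\|P\|^2-1$. By Lemma \ref{l-axis} and the Schwarz reflection principle, $P$ continues holomorphically across the circle $i\R\cup\{\infty\}$, with $P(-\bar\lambda)=P(\lambda)^*$. The function $p$ is imaginary on $i\R$ and has simple poles at $0$ and $\infty$. With Lemma \ref{l-pole}, we conclude that $M=p(2P-I)$ is rational in $\lambda$ and satisfies (\ref{sym}). It has simple poles at $0,\infty$ and poles of some order $N\ge0$, independent of $z$, at the roots of $R$.

By $dM=[A,M]$ and $M^2=p^2I$, the leading terms of $M$ at $\infty$ and $0$ are $\pm\frac14\lambda\sigma_3$ and $\pm\frac1{4\lambda}S(u)$. Both signs are plus, since the polynomial $\lambda R^N(M-X_0)$ has bounded degree and tends to zero as $r\to\infty$.

Put $\tilde M=s^NM$ and $\cL'=\cO^2\tilde M+s^N\cO^2$, so that $\cL'(z)=\cL'(z_0)\Phi(z)^{-1}$. Since $\tilde M^2=s^{2N+1}I$, the matrix $\tilde M(\lambda_1)$ is nilpotent and nonzero. Choose a row $\ell$ such that the matrix $G_1$ with rows $\ell$ and $\ell\tilde M$ is invertible at $\lambda_1$. Then $\cL'$ is generated by $s^N\ell$ and $\ell\tilde M$, so it has codimension $N$. Lemma \ref{l-D} provides a Darboux matrix $D'$ and a new solution $\hat u$. Near $\lambda_1$,
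$$
D'=G_2\,{\rm diag}(s^N,1)\,G_1,\qquad \hat M:=D'M(D')^{-1}=G_2\Lambda G_2^{-1},
$$
with $G_2$ holomorphic and invertible.

Thus the Lax matrix $\hat M$ of $\hat u$ has no poles at the roots of $R$. By (\ref{sym}), $\hat M=\frac14(\lambda\sigma_3+cJ+\lambda^{-1}S(\hat u))$ for a real function $c$. The term of order $\lambda$ in its $\xi$-equation gives $c=\hat u_\xi$, that is, $\hat M=X[\hat u]$. Its $x$-equation then gives $\hat u_x=0$. Since $\hat M^2=p^2I$, $\hat u$ is a librational wave of modulus $k$, modulo $2\pi$.

The adjugate $D={\rm adj}\,D'$ is a monic element of $\cP$ which transforms $\hat u$ back into $u$. At $z_0$, its rows generate $\{\ell:\ell\chi=O(s^N)\}$ with $\chi=G_2(0,1)^T$, and $\hat M\chi\ne0$ at $\lambda_1$. Hence $u$ is one of the solutions (\ref{def}) with seed $\hat u$. By (\ref{tail}), it approaches $(-1)^N\hat u$ modulo $2\pi$. So $\hat u=f_\circ$ modulo $2\pi$, and $u=u_{N,a}$.

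It remains to show that $u_{N,a}$ determines $(N,a)$. Near $\lambda_1$, the matrix in (\ref{def}) is $D=G\,{\rm diag}(1,s^N)(F_0e^{\theta\Lambda})^{-1}$ with $G$ invertible. By (\ref{Dasym}) and the uniqueness in Lemma \ref{l-M},
$$
M=DX_\circ D^{-1}=G\begin{bmatrix}0&s^{-N}\\s^{N+1}&0\end{bmatrix}G^{-1}.
$$
So $N$ is the order of the pole of $M$, and $\cL'$ is generated by the rows of ${\rm adj}\,D$. Hence $u$ determines $D$, and $D$ determines $a$. This proves (b).

\section{Magnification of rogue waves}

We prove (c). The region
$$
\Omega=\{(\gamma,d):\ |\gamma|<\pi,\ d^2\le4k^2-4\sin^2(\gamma/2)\}
$$
is convex. Indeed, the curvature of its boundary has the sign of $d^2\cos\gamma+\sin^2\gamma$. This is positive if $\cos\gamma\ge0$. Otherwise it is at least $(1+\cos\gamma)^2$, because $d^2\le2(1+\cos\gamma)$.

For $0\le j\le N$, let $D_j$ be the Darboux matrix of degree $2j$ with $D_j\chi=O(s^j)$, where $\chi$ is given by (\ref{chi}). The corresponding modules are nested, so $D_jD_{j-1}^{-1}$ has no poles at the roots of $R$. Hence
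$$
D_jD_{j-1}^{-1}=\lambda^2I+\lambda(d_{1,j}I+d_{2,j}J)\sigma_3+e^{\gamma_jJ}.
$$
Its determinant is $R$, which means that $d_{1,j}^2+d_{2,j}^2=4k^2-4\sin^2(\gamma_j/2)$. So we can choose $\gamma_j$ continuously with $(\gamma_j,d_{2,j})\in\Omega$. By (\ref{Dasym}) for each $D_j$, we have $\gamma_j-(-1)^jf_\circ\to0$ at infinity. Therefore $f_\circ+2\sum\gamma_j$ is the branch of $u_{N,a}$ which tends to $f$, and
\begin{equation}\label{sum}
(u,u_\xi)=(f_\circ,f_\circ')+2\sum_{j=1}^N(\gamma_j,d_{2,j})\in(2N+1)\Omega .
\end{equation}
The solution $u(-x,t)$ is localized and has the same tail, so by (b) it has the same order. This gives the statement for $u_t-u_x$.

To attain the boundary, fix $z_0$ and let
$$
Y=4\lambda X_\circ(t_0)\sigma_3=\lambda^2I+\lambda f_\circ'(t_0)J\sigma_3+e^{f_\circ(t_0)J}.
$$
At $\lambda_1$, the off-diagonal entries $\frac14(\lambda^{-1}\sin f_\circ\mp f_\circ')$ of the nilpotent matrix $X_\circ$ are nonzero. So its diagonal entries are nonzero, and ${\rm tr}\,Y\ne0$. Hence $Y$ has a simple eigenvalue of size $O(s)$ with a holomorphic eigenvector. At $\lambda_1$ this vector is not in the range of $Y$, which is $\ker X_\circ$. It can therefore serve as $\chi(z_0)$ for some $a$. Then $D_j(z_0)=Y^j$ for all $j$, and (\ref{sum}) gives $(u,u_\xi)(z_0)=(2N+1)(f_\circ,f_\circ')(t_0)$. Varying $t_0$ covers the whole boundary of $(2N+1)\Omega$.

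\section{Conclusion}

We have classified the solutions of the sine--Gordon equation which converge to a travelling periodic wave at space-time infinity.

Rotational waves carry no rogue waves, even when they are spectrally unstable. The kinks of \cite{PW} are consistent with this, since they do not decay along their line of propagation.

On librational waves, every rogue wave results from finitely many Darboux transformations at the branch points. Its order can be read from its tail and bounds its size. In particular, any limit of fluxon condensates which is a $C^2$ solution satisfying (\ref{loc}) is one of the solutions $u_{N,a}$.

The proof of Lemma \ref{l-axis} uses the fact that $\C_+\setminus\Gamma$ is an annulus. The classification on finite-gap backgrounds of higher genus is not addressed here.

\end{document}
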